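# THE TWO-TYPE RICHARDSON MODEL STARTED NEAR A HALF-SPACE: THE CRITICAL EXPONENT 1/2

Claude

*Autonomous unpublished manuscript*

Consider the two-type Richardson model on $\mathbb Z^d$ with equal intensities. Type 2 starts at the origin, and type 1 occupies the rest of the region $\{x:x_1\le-|(x_2,\ldots,x_d)|^\alpha\}$. It is shown that, in every dimension, type 2 survives with positive probability if $\alpha>1/2$. In particular it can survive against any cone around the negative $x_1$-axis that is smaller than a half-space, as suggested by Benjamini. In the plane the exponent is sharp: for $\alpha<1/2$, type 2 dies out almost surely. No assumption is made on the asymptotic shape.

**1. Introduction.** In the Richardson model [12], a healthy site of $\mathbb Z^d$ falls ill at a rate proportional to its number of infected neighbors. Häggström and Pemantle [8] turned this into a competition: two types spread with intensities $\lambda_1=1$ and $\lambda_2=\lambda$, and each site keeps the type that reaches it first. Let $G_2$ be the event that type 2 infects infinitely many sites.

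From finite initial sets, both types can grow without bound when $\lambda=1$ [7, 8, 9]. Amir, Elboim and Kozma [2] have recently shown that in the plane they cannot when $\lambda\ne1$.

Infinite initial sets were taken up by Deijfen and Häggström [6], who start type 2 at the origin $\mathbf 0$. If type 1 holds the rest of the hyperplane $\mathcal H=\{x:x_1=0\}$, they show that $G_2$ has positive probability exactly when $\lambda>1$. If type 1 holds only the negative $x_1$-axis, the condition is $\lambda\ge1$. They ask where between these configurations the behavior at $\lambda=1$ changes, and record Benjamini's suggestion that type 2 can survive against every cone around the axis short of the half-space.

Antunović and Procaccia [3] extended the extinction result for $\mathcal H$ to other weights and graphs, and Blair-Stahn [5] studied competition in cones at unequal speeds. In the plane, Ahlberg, Deijfen and Sfragara [1] confirmed Benjamini's suggestion, also for cones in other directions, assuming differentiability of the asymptotic shape. For exponential weights that assumption is supplied by the preprint [11]. These results leave open the cone problem for $d\ge3$. They also do not locate the transition, which takes place among sets that differ from a half-space by a sublinear amount.

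Write $x=(x_1,x_\perp)$ and let $|\cdot|$ be the $\ell^1$-norm. For a nondecreasing function $f:[0,\infty)\to[0,\infty)$, put $\mathcal S_f=\{x\in\mathbb Z^d:x_1\le-f(|x_\perp|)\}$. We consider the initial configuration

$$I(f):\quad\text{type 1 on }\mathcal S_f\setminus\{\mathbf 0\},\qquad\text{type 2 at }\mathbf 0,\tag{1}$$

and denote the law of the process by $P_f^{1,\lambda}$.

THEOREM 1.1.

(a) *For every $d\ge2$ there is a constant $K_d$ such that, if $f(r)\ge K_d\sqrt{r\log\log r}$ for all large $r$, then $P_f^{1,\lambda}(G_2)>0$ if and only if $\lambda\ge1$.*

(b) *If $d=2$ and $\liminf_{r\to\infty}f(r)(\log r)^4/\sqrt r=0$, then $P_f^{1,\lambda}(G_2)>0$ if and only if $\lambda>1$.*

The choice $f(r)=\varepsilon r$ in (a) settles Benjamini's question in all dimensions. The choice $f(r)=r^\alpha$ shows that the critical exponent in the plane is $1/2$. The borderline case $\alpha=1/2$ is not decided here.

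Both parts come from one device. We let two equally strong types compete from two sites, and then translate one of the two clusters parallel to $\mathcal H$. The translated pair evolves like a Richardson process except where the clusters meet, and such places affect the time needed to reach a distant hyperplane only if the race is nearly tied. A translation by one step shows that differences of passage times are at most diffusive. In the plane, pulling the clusters a logarithmic distance apart gives a lower bound that matches up to logarithms.

Section 2 proves the diffusive bound. Sections 3 and 4 treat survival and extinction at $\lambda=1$, Section 5 treats $\lambda\ne1$, and Section 6 contains concluding remarks. The constant $C$ depends only on $d$ and may change from line to line.

**2. Passage times to a hyperplane.** Give each *oriented* edge $e=(x,y)$ an independent exponential weight $\tau(e)$ with mean 1. If $x$ gets type $i$ at time $t$, it passes this type to $y$ at time $t+\tau(e)/\lambda_i$, provided that $y$ is still healthy. This constructs the model.

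Let $T(A,B)$ be the infimum of the weights of oriented paths from $A$ to $B$. For finite $A$ it is almost surely attained by a unique path, the geodesic. When $\lambda=1$, a site is infected at its passage time from the initial set, by the type that is closer.

Put $\delta=(12d)^{-2}$ and call an edge *heavy* if its weight is at least $\delta$. A union bound over paths and subsets of their edges gives

$$\mathbf P(\text{some self-avoiding $m$-edge path from $x$ has fewer than $m/2$ heavy edges})\le3^{-m}.\tag{2}$$

In this section the graph is either $\mathbb Z^d$ or the half-space $\{x_1\ge0\}$. Fix $n\ge1$, and let $\mathcal H_n=\{x:x_1=n\}$ and $h(x)=T(x,\mathcal H_n)$.

PROPOSITION 2.1. *If $a_1=b_1<n$ and $|\theta|\le1/6$, then*
$$\mathbf E\,e^{\theta(h(a)-h(b))}\le e^{24\theta^2|a-b|}.$$

We first describe the translation device, which is used again in Section 4. Let $A$ and $B$ be the finite sets held by two types of intensity 1. Fix a vector $v$ with $v_1=0$, and let a prime denote translation by $v$. Define the sets of oriented edges
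$$\mathcal E_A=\{(x,y):x\in A,\ y\notin A\cup B\},\qquad\mathcal E_B=\{(x,y):x\in B',\ y\notin A'\cup B'\}.$$
Each edge in $\mathcal E_A$ rings at rate 1 and adds its head to $A$. Each edge in $\mathcal E_B$ does the same for $B'$.

Let $\eta$ be a second family of weights, independent of the state $(A,B)$. We will choose $\eta$-passage times $X$ from $A$ and $Y$ from $B'$, with geodesics $\pi_X$ and $\pi_Y$, and follow
$$W=\mathbf E_\eta\Psi(X,Y),\qquad\Psi(X,Y)=\min(X,Y)+\psi(X-Y).$$
Here $\psi$ is even, Lipschitz and piecewise smooth, and vanishes at $\pm\infty$. We write $\Psi_1,\Psi_2$ for the partial derivatives and set both to $1/2$ where they do not exist, so that $\Psi_1+\Psi_2=1$.

Let $\dot W$ be the drift of $W$ along the process, and let $T^*$ be an integrable stopping time. If $W$ is bounded and $1+\dot W_t\ge-\varepsilon_t$ before $T^*$, where $\varepsilon_t\ge0$, then Dynkin's formula gives

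$$W_0\le\mathbf E\Big[T^*+W_{T^*}+\int_0^{T^*}\varepsilon_t\,dt\Big].\tag{3}$$

A superscript $e$ will mean that $\eta(e)$ is replaced by 0. A superscript $e+$ will mean that an independent mean 1 exponential variable is added to $\eta(e)$. Put
$$L_e=\mathbf E_\eta[\Psi(X,Y)-\Psi(X^e,Y)],\qquad\tilde L_e=\mathbf E_\eta[\Psi(X,Y)-\Psi(X,Y^e)].$$

LEMMA 2.2. *We have $L_e=\mathbf E_\eta[\Psi_1(X,Y^{e+});\,e\in\pi_X]$, and symmetrically for $\tilde L_e$.*

PROOF. Fix the other weights, and write $X(s),Y(s)$ for the values when $\eta(e)=s$. The derivative $dX/ds$ is the indicator of $e\in\pi_X$. The conditional expectation in $L_e$ is
$$\int_0^\infty e^{-t}\int_0^t\frac{dX}{ds}\,\Psi_1(X(s),Y(t))\,ds\,dt.$$
Now substitute $t=s+s'$. $\square$

LEMMA 2.3. *Let $a_1=b_1<n$ and $v=\pm e_i$ with $i\ge2$. Put $D=h(a)-h(b)$ and $D'=h(a)-h(b')$. For every real $c$,*
$$\mathbf E(D-c)^+\le\mathbf E(D'-c)^++3\,\mathbf E\,e^{-|D'-c|/3}.$$

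PROOF. Since $\mathbf ED=\mathbf ED'=0$, exchanging $a$ with $b$ and $v$ with $-v$ reduces the claim to $c\ge0$. We may then assume $a\ne b$.

Start with $A=\{a\}$ and $B=\emptyset$. At time $c$, put $b$ into $B$ unless it is already in $A$. The process hits $\mathcal H_n$ at time $T^*=\min(h(a),c+h(b))$. Define:

- $X$ as the least $\eta$-weight of a path from $A$ to $\mathcal H_n$ that avoids $B\cap B'$;
- $Y$, at times $t\ge c$, as the least $\eta$-weight of a path from $B'$ to $\mathcal H_n$ that avoids $A\cap A'$;
- $Y$, at times $t<c$, as $c-t$ plus the least weight of such a path from $b'$, with $Y=\infty$ if $b\in A$.

Take $\psi(s)=-3e^{-|s|/3}$. Then $\Psi$ is nondecreasing in both variables, and

$$\Psi=X-3e^{(X-Y)/3},\qquad\Psi_1=1-e^{(X-Y)/3}\qquad\text{for }Y>X.\tag{4}$$

The part of a path from $a$ after its last visit to $A\cup B'$ is admissible for $X$ or for $Y$. Hence $-3\le W\le\mathbf Eh(a)$. Also $W$ does not jump at time $c$, and $W_{T^*}\le0$ because $\mathcal H_n$ is invariant under translation by $v$. Finally,
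$$W_0=\mathbf Eh(a)-\mathbf E(D'-c)^+-3\mathbf Ee^{-|D'-c|/3},\qquad\mathbf ET^*=\mathbf Eh(a)-\mathbf E(D-c)^+.$$
By (3), it suffices to show that $\dot W\ge-1$ before $T^*$.

When $e\in\mathcal E_A$ rings, $X$ becomes $X^e$ and $Y$ becomes some $\hat Y\ge Y$. The contribution to $\dot W$ is $R_e-L_e$, where
$$R_e=\mathbf E_\eta[\Psi(X^e,\hat Y)-\Psi(X^e,Y)]\ge0.$$
Likewise $e\in\mathcal E_B$ contributes $\tilde R_e-\tilde L_e$ with $\tilde R_e\ge0$. Before time $c$ there is the further term $-\mathbf E_\eta\Psi_2$.

All $L_e$ and $\tilde L_e$ are nonnegative. We may therefore sum $L_e$ over all edges with tail in $A$, and $\tilde L_e$ over all edges with tail in $B'$. We group these edges by their tail $x$.

*Case* 1: $x\in A\cap B'$. We claim that for each edge $e$ out of $x$,

$$L_e+\tilde L_e\le\mathbf E_\eta[\Psi_1;\,e\in\pi_X]+\mathbf E_\eta[\Psi_2;\,e\in\pi_Y].\tag{5}$$

Fix all weights except $\xi=\eta(e)$. Integration by parts in $\xi$ shows that the right side is $\mathbf E[\Psi(X,Y)-\Psi(X^e,Y^e)]$. There is thus equality in (5) unless both $X$ and $Y$ depend on $\xi$.

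Suppose that they do. For small $\xi$ both geodesics begin with $e$. The only vertex of $\pi_X$ in $A$ is then $x$, and $x\notin A'$, so $\pi_X$ is admissible for $Y$. Symmetrically $\pi_Y$ is admissible for $X$. Hence $X^e=Y^e$.

Write $X=X^e+p$ and $Y=X^e+q$, where $p=\min(\xi,p_0)$ and $q=\min(\xi,q_0)$ for constants $p_0,q_0$. By symmetry assume $p_0\le q_0$. With $\varphi(s)=3(1-e^{-s/3})$, the right side of (5) minus the left side is
$$\mathbf E[\varphi(p)+\varphi(q)-\varphi(q-p)-p]\ge\mathbf E[p\,(2e^{-\xi/3}-1)].$$
Both $p/\xi$ and $2e^{-\xi/3}-1$ are nonincreasing in $\xi$. By Chebyshev's association inequality for the density $\xi e^{-\xi}$, the last expectation is at least $(2\cdot\frac9{16}-1)\mathbf Ep\ge0$. This proves (5).

*Case* 2: $x\in A\setminus B'$. We may assume $X<\infty$, since otherwise all $L_e$ vanish. Let $Y_x$ be the value of $Y$ when $x$ is forbidden as well. For $e$ out of $x$ we have $Y\le Y^{e+}\le Y_x$, with equalities unless $x\in\pi_Y$.

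If $x\in\pi_Y$, then $Y>X$, because the part of $\pi_Y$ after its last visit to $A$ is admissible for $X$. Lemma 2.2 and (4) therefore give

$$\sum_{e\text{ out of }x}L_e\le\mathbf E_\eta[\Psi_1;\,\pi_X\text{ starts at }x]+\mathbf E_\eta\big[e^{X/3}(e^{-Y/3}-e^{-Y_x/3})\big].\tag{6}$$

If $x\in A'$, then $x$ is already forbidden and the last term is zero. Otherwise $x-v$ is healthy, so $e_*=(x,x-v)$ belongs to $\mathcal E_A$. Its ringing puts $x$ into $A\cap A'$. By (4),
$$R_{e_*}\ge3\,\mathbf E_\eta V,\qquad\text{where }V=e^{X^{e_*}/3}(e^{-Y/3}-e^{-Y_x/3}).$$
Neither $X^{e_*}$ nor $Y_x$ depends on $\eta(e_*)$, so $V$ is nonincreasing in this weight. Since $X\le X^{e_*}+\eta(e_*)$, the association inequality bounds the last term of (6) by
$$\mathbf E_\eta[e^{\eta(e_*)/3}V]\le\tfrac32\,\mathbf E_\eta V\le R_{e_*}.$$

*Case* 3: $x\in B'\setminus A$. This is Case 2 with $(A,B,v)$ replaced by $(B',A',-v)$.

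Different sites $x$ use different edges $e_*$. Summing over $x$, we get $\dot W\ge-\mathbf E_\eta[\Psi_1+\Psi_2]=-1$, both before and after time $c$. $\square$

PROOF OF PROPOSITION 2.1. For $0<\theta\le1/6$, multiply the inequality of Lemma 2.3 by $\theta^2e^{\theta c}$ and integrate over $c$. This gives
$$\mathbf Ee^{\theta D}\le\Big(1+\frac{18\theta^2}{1-9\theta^2}\Big)\mathbf Ee^{\theta D'}\le e^{24\theta^2}\,\mathbf Ee^{\theta D'}.$$
Move $b$ to $a$ in $|a-b|$ steps. For negative $\theta$, exchange $a$ and $b$. $\square$

By Chernoff's bound, for $a_1=b_1<n$ and $t\ge1$,

$$\mathbf P\big(|h(a)-h(b)|>C(\sqrt{t|a-b|}+t)\big)\le e^{-t}.\tag{7}$$

COROLLARY 2.4. *For $R\ge2$ and $t\ge1$,*
$$\mathbf P\Big(\max_{z\in\mathcal H,\,|z|\le R}|h(z)-h(\mathbf 0)|>C(\sqrt{Rt}+t\log R)\Big)\le e^{-t}.$$

PROOF. We may take $R=2^J$. Approximate $z$ in the grids of mesh $R2^{-j}$ for $0\le j\le J$. This gives a chain from $\mathbf 0$ to $z$ whose $j$th link has length at most $CR2^{-j}$ and is one of at most $C2^{jd}$ possible links. Apply (7) to each of these with $t+C(j+1)$ in place of $t$, and add the thresholds over $j$. $\square$

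**3. Survival at equal intensities.**

PROPOSITION 3.1. *Under the hypothesis of Theorem 1.1(a), $P_f^{1,1}(G_2)>0$.*

PROOF. Put $\phi(r)=\sqrt{r\log\log(r+20)}$. Apply Corollary 2.4 with $R=2^J$ and $t=5+2\log J$ for all $J\ge1$, and apply (2) for all $x$ and all $m\ge C\log(2+|x|)$. For each $n$, with probability at least $3/4$, we obtain
$$h(z)\ge h(\mathbf 0)-C\phi(|z|),\qquad T(x,z)\ge\tfrac\delta2|x-z|-C\log(2+|x|)$$
for all $z\in\mathcal H$ and $x\in\mathbb Z^d$.

Let $x=(-j,y)$ with $j\ge0$. Its geodesic to $\mathcal H_n$ meets $\mathcal H$ at some $z=(0,w)$, and $h(x)=T(x,z)+h(z)$. We have $\phi(|w|)\le C\phi(|y|)+C\phi(|y-w|)$, and $\phi$ is sublinear. On the above event it follows that
$$h(x)-h(\mathbf 0)\ge\tfrac\delta4j-C_1\phi(|y|)-C_1,$$
where $C_1$ depends only on $d$.

Take $K_d=5C_1/\delta$. Then $\delta f/4-C_1\phi$ is bounded below. Translating the last estimate by $me_1$ for a large fixed $m$, we find that for all $n>m$,

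$$\mathbf P\big(h(x)\ge h(me_1)+1\text{ for all }x\in\mathcal S_f\big)\ge3/4.\tag{8}$$

It remains to connect the origin to $me_1$. Let $I=\{\mathbf 0,e_1,\ldots,me_1\}$. Let $h^\circ$ denote passage times to $\mathcal H_n$ when the edges inside $I$ are deleted, and put $\mu=\min_Ih^\circ$. Then $h^\circ\ge h$ and $\mu\le h(me_1)$. By (8) there is an $\varepsilon\in(0,1)$, independent of $n$, such that the following event has probability at least $1/2$:

> $h^\circ\ge\mu+1$ on $\mathcal S_f$, and every edge entering $I$ from outside has weight above $\varepsilon$.

Independently of this event, the straight path from $\mathbf 0$ to $me_1$ has weight below $\varepsilon$ with some probability $p>0$. If both occur, then $h(\mathbf 0)<\mu+\varepsilon$. Every path from $\mathcal S_f\setminus\{\mathbf 0\}$ to $\mathcal H_n$ then has weight at least $\mu+\varepsilon$, whether or not it meets $I$.

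Thus type 2 reaches $\mathcal H_n$ with probability at least $p/2$, for every $n>m$. Let $n\to\infty$. $\square$

**4. Extinction at equal intensities.** Throughout this section $d=2$.

PROPOSITION 4.1. *Under the hypothesis of Theorem 1.1(b), $P_f^{1,1}(G_2)=0$.*

The proof uses an auxiliary graph. Let $n$ be large and $\ell=\lceil20\log n\rceil$. Take the strip $\{0,\ldots,n\}\times\mathbb Z$ and attach to each site $(n,y)$ a *tooth*, namely the straight path from its *root* $(n,y)$ to its *tip* $(n+\ell,y)$. There are no edges between different teeth beyond the roots, so two types cannot interfere during the last $\ell$ steps.

On this graph let $\bar h(x)$ be the passage time from $x$ to the set of tips, and put
$$u(y)=\bar h(0,y),\qquad D_y=u(0)-u(y).$$
Let $h$ be the half-plane passage time of Section 2, extended by 0 on the teeth. Then $\bar h(x)-h(x)$ lies between 0 and a sum of $\ell$ independent exponential variables. Corollary 2.4 therefore gives

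$$\mathbf E\max_{0\le y\le R}|D_y|\le C(\sqrt R+\ell)\qquad\text{for }R\le n.\tag{9}$$

Let $\Lambda$ be the set of sites with $|x_2|\le n^2$. Call a family of weights *regular* if:

- (R1) on every self-avoiding path that starts in $\Lambda$ and has at least $\ell$ edges, at least half of the edges are heavy;
- (R2) $T(x,z)\le C(|x-z|+\ell)$ for all $x,z\in\Lambda$;
- (R3) $|\bar h(x)-\bar h(z)|\le C(\sqrt{\ell|x-z|}+\ell)$ for all $x,z\in\Lambda$ with $x_1=z_1$.

By (2), (7) and Chernoff's bound, $C$ can be chosen so that the weights are regular with probability at least $1-n^{-10}$. For regular weights, $\bar h\le Cn$ on $\Lambda$, and a self-avoiding path from $\Lambda$ of weight $w$ has at most $\max(\ell,2w/\delta)$ edges. In particular, all paths considered below stay within distance $Cn$ of the origin when the weights are regular.

The first lemma uses a slight speeding up of one type. This idea, and the list used in its proof, are taken from Amir, Elboim and Kozma [2]. It is related to the fluctuation bound of Newman and Piza [10].

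LEMMA 4.2. *For $y\ge1$, the geodesics from $(0,0)$ and $(0,y)$ to the tips use different teeth with probability at most $Cyn^{-1/5}$.*

PROOF. Geodesics to the tips stay together once they meet. By planarity, the index $Z(y)$ of the tooth used from $(0,y)$ is nondecreasing in $y$. Send unit mass from $y$ to $Z(y)$ whenever $Z(y)\ne Z(y+1)$. No tooth receives more than one unit, so translation invariance gives $\mathbf P(Z(0)\ne Z(1))\le\mathbf P(E)$, where $E=\{Z(y)=0\text{ for some }y\}$. It suffices to show that $\mathbf P(E)\le Cn^{-1/5}$.

Reverse all edges. Start type 2, with intensity $\lambda$, at the tip of tooth 0, and type 1 at all other tips. Let $N$ be the final number of type 2 sites. For $\lambda=1$, translation invariance gives $\mathbf EN=n+\ell+1$.

Now take $\lambda=1+\beta$ with $\beta=n^{-4/5}$. Type 1 cannot reach a site $z$ before time $\bar h(z)$. On $E$, induction along a geodesic that uses tooth 0 shows that each of its sites $p$ gets type 2 by time $\bar h(p)/\lambda$.

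If the weights are regular and $p_1\le n/2$, then $\bar h(p)\ge\delta n/4$. For a small constant $c_0>0$, (R2) shows that every $z$ with $|z-p|\le c_0\beta n$ is infected by time
$$\bar h(p)/\lambda+T(z,p)<\bar h(p)-T(p,z)\le\bar h(z),$$
and hence by type 2. So $N\ge m:=\lfloor c_0\beta n^2/2\rfloor$.

The process can also be built by letting the $i$th type 2 site take its outgoing passage times from the $i$th entry of an i.i.d. list. Given the type 1 weights, the event $N\ge m$ depends on at most $4m$ exponential variables from the list. Changing their rate from 1 to $\lambda$ changes their law by at most $\beta\sqrt m$ in total variation, by Pinsker's inequality. Markov's inequality at $\lambda=1$ now gives
$$\mathbf P(E)\le n^{-10}+2n/m+\beta\sqrt m\le Cn^{-1/5}.\qquad\square$$

In Lemmas 4.3–4.5, two types of intensity 1 start at time 0 from $a=(0,0)$ and $b=(0,y)$, where $1\le y\le n^{1/10}$. Their sets are $A$ and $B$, and $T^*=\min(u(0),u(y))$ is the time at which the first tip is infected.

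LEMMA 4.3. *The probability that both types infect a tip before time $T^*+\delta$ is at most $C\sqrt y\,n^{-1/10}$.*

PROOF. Put $\varepsilon=\sqrt y\,n^{-1/10}$. Given the weights of the edges that do not leave $a$, the variable $u(0)$ has density at most 3. If $|D_y|\le\varepsilon$, then either $T(b,a)\le\varepsilon$, or $u(0)$ is within $\varepsilon$ of the passage time from $b$ to the tips avoiding $a$. Hence $\mathbf P(|D_y|\le\varepsilon)\le C\varepsilon$. By symmetry it remains to treat the case where the weights are regular and $u(y)>u(0)+\varepsilon$.

For a root $z$, let $\zeta_z$ be the weight of its tooth. Let $X_z$ and $Y_z$ be the passage times from $a$ and $b$ to the other tips, and put $s_z=X_z-T(b,z)$. The event
$$E_z=\{T(b,z)<T(a,z),\ Y_z>X_z+\varepsilon,\ s_z\ge\delta\ell/4\}$$
and the variable $s_z$ are determined by the weights outside this tooth.

If the type from $b$ reaches the tip at $z$ before time $T^*+\delta$, then $X_z=u(0)$ and $s_z<\zeta_z<s_z+\delta$. Since $\zeta_z\ge\delta\ell/2$ by (R1), the event $E_z$ occurs. On $E_z$ the Gamma density of $\zeta_z$ varies by a bounded factor over $[s_z,s_z+\delta]$. The remaining probability is therefore at most
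$$\frac C\varepsilon\sum_z\mathbf P(E_z,\ s_z<\zeta_z<s_z+\varepsilon).$$
On the event in this sum, the geodesic from $b$ uses the tooth at $z$ and the geodesic from $a$ does not. By Lemma 4.2 the sum is at most $C\varepsilon^2$. $\square$

We now apply the translation device with $v=ke_2$, where $k=C_2\ell$ for a large integer constant $C_2$. Let $g$ denote $\eta$-passage times to the tips, and put
$$X=g(A),\qquad Y=g(B').$$
This time no sites are forbidden. Call the triple $(A,B,\eta)$ *bad* if $\eta$ is not regular, or if $A\cup B$ is not contained in $\{|x_2|\le n^2/2\}$, or if there are $x\in A$ and $w\in B$ with

$$|x-w'|\le3\ell,\qquad\min(g(x),g(w'))\le\min(X,Y)+\delta.\tag{10}$$

At a stopping time we may couple $\eta$ to the future of the process. Put $\eta=\tau$ on edges with a healthy tail. On edges from an infected to a healthy site, let $\eta$ be the remaining waiting time, and on all other edges use new variables. By the lack of memory, $\eta$ is an i.i.d. exponential family independent of the past.

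LEMMA 4.4. *If $C_2$ is large enough, then for each $t\ge0$,*
$$\mathbf P(t<T^*\text{ and the triple at time $t$ is bad})\le2n^{-10}.$$

PROOF. Use the coupling at time $t$, and suppose that $t<T^*$ and that $\tau$ and $\eta$ are regular. With $U=A\cup B$ we have $T^*=t+g(U)$, and $U$ lies within distance $Cn$ of the origin. We must exclude (10). Put $K=\sqrt{k\ell}\ge\ell$. The constants below do not depend on $C_2$.

By (R3) for $\eta$, we have $\min(X,Y)\le g(U)+CK$. If (10) holds, then (R2) and (R3) give $g(z)\le g(U)+CK$ for both $z=x$ and $z=w$.

The $\eta$-geodesic from such a $z$ has weight at most $CK$ up to its last visit to $U$. The next site on it is therefore within distance $CK$ of $z$. From that site on, the weights $\eta$ and $\tau$ agree. By (R2) for $\tau$,
$$t+\bar h(z)\le t+g(U)+CK=T^*+CK.$$

Let $m=\min(x_1,w_1,n)$, so that $|z_1-m|\le3\ell$. Let $p(z)$ be the first site with first coordinate $m$ on the path along which $z$ was infected. This site was infected no earlier than $T^*-\bar h(p(z))$. By (R2) and (R3), the weight of the infection path from $p(z)$ to $z$ is at most
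$$\bar h(p(z))-\bar h(z)+CK\le C\sqrt{\ell\,|p(z)-z|}+CK.$$
Together with (R1), this gives $|p(z)-z|\le CK$.

The infection paths from $a$ to $p(x)$ and from $b$ to $p(w)$ are disjoint crossings of the strip $\{0\le x_1\le m\}$. Hence $p(x)$ lies below $p(w)$, and $x_2-w_2\le CK$. But (10) gives $x_2-w_2\ge k-3\ell$. Thus $k\le C\sqrt{k\ell}$, which is false for large $C_2$. $\square$

LEMMA 4.5. *For $\ell^2\le R\le n^{1/10}$,*
$$\sum_{y=0}^R\mathbf P(|D_y|\le\delta/2)\le C\ell^2\sqrt R.$$

PROOF. Fix $1\le y\le R$ and take $\psi(s)=(\delta-|s|)^+/\ell$. Then $\Psi_1=1$ when $Y>X+\delta$, and everywhere
$$\Psi_1\ge\mathbf 1\{X<Y\}-\ell^{-1}\mathbf 1\{Y<X<Y+\delta\}.$$
Fix a state before $T^*$, and let $\mathcal B$ be the set of $\eta$ that make the triple bad. As no sites are forbidden,
$$\dot W=-\sum_{e\in\mathcal E_A}L_e-\sum_{e\in\mathcal E_B}\tilde L_e.$$

Let $e$ be the first edge of $\pi_X$. We have $\Psi_1(X,Y^{e+})=\Psi_1(X,Y)$ unless $e\in\pi_Y$ and $Y\le X+\delta$. In that case $\pi_Y$ reaches $A$ with weight at most $\delta$, so $\mathcal B$ occurs by (R1) and (10). The same holds with $X$ and $Y$ exchanged.

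Say that $X$ is *blocked* if the first edge of $\pi_X$ is not in $\mathcal E_A$, which means that it leads into $B$. Say that $Y$ is blocked if the first edge of $\pi_Y$ is not in $\mathcal E_B$. Lemma 2.2 and the identity $\Psi_1+\Psi_2=1$ give

$$1+\dot W\ge\mathbf E_\eta[\Psi_1;\,X\text{ blocked}]+\mathbf E_\eta[\Psi_2;\,Y\text{ blocked}]-C\,\mathbf P_\eta(\mathcal B).\tag{11}$$

We claim that

$$\mathbf P_\eta(X\text{ blocked},\ Y<X<Y+\delta,\ \mathcal B^c)\le\ell\,\mathbf P_\eta(X\text{ blocked},\ X<Y).\tag{12}$$

An edge from $A$ to $B$ lies in the strip. On the left-hand event, $\pi_X$ therefore contains a whole tooth, and its first heavy edge $e_*$ is among its first $\ell$ edges. Lower $\eta(e_*)$ by $\delta$. This leaves $\pi_X$ unchanged and lowers its weight to $X-\delta<Y$.

Suppose that some path from $B'$ now had weight at most $X-\delta$. It would use $e_*$, and it would reach the tail of $e_*$ no later than $\pi_X$ does, hence with weight below $\delta\ell$. By (R1) its starting point would be within $3\ell$ of that of $\pi_X$. This gives (10), which is excluded. So the new weights lie in the right-hand event of (12).

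Lowering a weight increases the exponential density, and the new weights leave at most $\ell$ possibilities for $e_*$. Summing over $e_*$ proves (12).

By (11), (12) and the symmetric version of (12), we have $1+\dot W\ge-C\mathbf P_\eta(\mathcal B)$. By Lemma 4.4, the integral in (3) has mean at most $Cn^{-8}+C\mathbf E(T^*-n^2)^+\le Cn^{-8}$.

At time $T^*$ one of $X,Y$ is zero. Let $U_0$ be the set held by the type that has not reached a tip. Translation by $v$ does not change the law of $g(U_0)$, so $W_{T^*}\le\ell^{-1}\mathbf P_\eta(g(U_0)<\delta)$. Use the coupling at time $T^*$. If $\tau$ and $\eta$ are regular and $g(U_0)<\delta$, then the geodesic from $U_0$ lies in a single tooth, and that type reaches the tip before time $T^*+\delta$. Lemma 4.3 gives $\mathbf EW_{T^*}\le C\ell^{-1}\sqrt y\,n^{-1/10}$.

Since $\mathbf E\min(u(0),u(y))=\mathbf Eu(0)-\frac12\mathbf E|D_y|$, inequality (3) becomes
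$$\mathbf E(\delta-|D_{y+k}|)^+\le\frac\ell2\big(\mathbf E|D_{y+k}|-\mathbf E|D_y|\big)+C\sqrt y\,n^{-1/10}.$$
Sum over $1\le y\le R$. The differences telescope, and by (9) they contribute at most $C\ell k\sqrt R$. The last terms contribute at most $C\sqrt R$. Bounding the first $k+1$ probabilities in the statement by 1 completes the proof. $\square$

PROOF OF PROPOSITION 4.1. For an integer $r$, put $n=r^{10}$ and $s=\lceil\max(f(r),r^{1/4})\rceil$. Let $r\to\infty$ along a sequence on which $s\ell^4/\sqrt r\to0$.

Translate the lattice so that type 2 starts at $o=(s,0)$. The sites $(0,y)$ with $|y|\le r$ then start with type 1. Use the lattice weights on the strip and independent weights on the teeth. With probability tending to 1:

- the geodesics from all sites $(0,y)$ with $|y|\le r$ use the same tooth, by Lemma 4.2;
- the straight path from $(0,0)$ to $o$ has weight at most $2s$, so that $\bar h\ge u(0)-2s$ along it.

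Suppose in addition that $u(y_\pm)<u(0)-2s$ for some $-r\le y_-<0<y_+\le r$. The geodesics from $(0,y_-)$ and $(0,y_+)$ meet in the strip. They avoid the straight path, since $\bar h<u(0)-2s$ on them. Together with the segment between their starting points, they therefore enclose $o$.

Type 2 cannot enter this segment. If a type 2 infection path first met one of the geodesics at a site $p$, it would arrive no earlier than
$$\bar h(o)-\bar h(p)>u(y_\pm)-\bar h(p).$$
But $p$ is infected by time $u(y_\pm)-\bar h(p)$. So type 2 is trapped.

Call $y$ a *near-record* if $u(z)\ge u(y)-2s$ for all $z\in[y,y+r]$, and let $\rho$ be the probability of this event. By reflection symmetry, we have shown that
$$P_f^{1,1}(G_2)\le2\rho+o(1).$$

To bound $\rho$, put $R=\lceil s\sqrt r\rceil$. Divide $[0,r)\times\mathbb R$ into cells of width at most $R$ and height $\delta/2$, using $\lceil r/R\rceil$ columns. Consider the points $(y,u(y))$ for which $y\in[0,r)$ is a near-record. Let $N_0$ be their number, $N_1$ the number of cells they occupy, and $N_2$ the number of ordered pairs of them, equal or not, that share a cell. Then $N_0^2\le N_1N_2$.

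The function $m(y)=\min_{y\le z\le r}u(z)$ is nondecreasing, and $m(y)\le u(y)\le m(y)+2s$ at a near-record. Hence
$$N_1\le C\big(rs/R+m(r)-m(0)\big),$$
and (9) gives $\mathbf EN_1\le C\sqrt r$. Lemma 4.5 gives $\mathbf EN_2\le Cr\ell^2\sqrt R$. By the Cauchy–Schwarz inequality,
$$(\rho r)^2=(\mathbf EN_0)^2\le\mathbf EN_1\,\mathbf EN_2\le Cr^{3/2}\ell^2\sqrt R.$$
Thus $\rho^4\le Cs\ell^4/\sqrt r\to0$. $\square$

**5. Unequal intensities.** Here the results of Deijfen and Häggström suffice.

PROPOSITION 5.1. *For any $d\ge2$ and any $f$, the probability $P_f^{1,\lambda}(G_2)$ is zero if $\lambda<1$ and positive if $\lambda>1$.*

PROOF. By [6], Proposition 5.1, a strictly weaker type started from a finite set cannot survive against an infinite set. This covers $\lambda<1$.

For $\lambda>1$, Theorem 1.1(a) of [6] says that type 2 can survive against $\mathcal H\setminus\{\mathbf 0\}$. By symmetry it then infects infinitely many sites of $\{x_1>0\}$ with positive probability. This event is unaffected if all of $\{x_1<0\}$ is given to type 1 as well. Shrinking the initial type 1 set to $\mathcal S_f\setminus\{\mathbf 0\}$ does not decrease the probability of $G_2$, by [6], Lemma 3.3. $\square$

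**6. Concluding remarks.** Part (a) of Theorem 1.1 is the combination of Propositions 3.1 and 5.1, and part (b) that of Propositions 4.1 and 5.1.

In the plane, the theorem leaves open the window between $\sqrt r/(\log r)^4$ and $K_2\sqrt{r\log\log r}$, which contains $f(r)=\sqrt r$. In exactly solvable growth models the stationary analogue of $y\mapsto D_y$ is a random walk; see [4]. The law of the iterated logarithm therefore suggests, but does not prove, that the order in part (a) is the true threshold. The logarithms in part (b) arise because Lemmas 4.4 and 4.5 require regular weights everywhere in $\Lambda$, and not only where two geodesics merge.

For $d\ge3$ we have shown only that the critical exponent is at most $1/2$. We expect it to be strictly smaller.
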